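\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}
\title{Shortest continuous Kraus representation for density operators of arbitrary open $d$-level system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least number of Kraus operators that connect an initial and a final state of a $d$-level system and vary continuously with them. It is $2d-1$ when the two states are arbitrary, and $\min\{2d-1,\,d+\lfloor m/2\rfloor\}$ for the worst family of states with $m$ real parameters. In particular, every continuous evolution has $d$ Kraus operators continuous in time. With fewer than $2d-1$ operators, any continuous scheme sends some pure state to a state orthogonal to its target.
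\end{abstract}
\maketitle

\section{Introduction}

The state of a closed quantum system changes by a unitary operator, whereas that of an open system is commonly written in the Kraus representation \cite{Kraus}. Let $S_i$ be a $d$-level system, $d\geq2$, and let $S_e$ be its environment. If the two together start in $\rho_{ie}(0)$ and evolve by $U_{ie}(t)$, then
\begin{equation}
\rho_i(t)=\tr_e\{U_{ie}(t)\rho_{ie}(0)U_{ie}(t)^\dagger\}.
\label{reduced}
\end{equation}
We say that $k$ operators $M_\mu$ \emph{connect} a density matrix $\rho$ with a density matrix $\sigma$ if
\begin{equation}
\sigma=\sum_\mu M_\mu\rho M_\mu^\dagger,\qquad \sum_\mu M_\mu^\dagger M_\mu=I.
\label{kraus}
\end{equation}
The number $k$ is the dimension of the ancilla in the isometry $\sum_\mu M_\mu\otimes|\mu\rangle$ that realizes the transformation.

When $S_i$ and $S_e$ are initially correlated, one set of operators generally cannot connect $\rho_i(0)$ with $\rho_i(t)$ for all initial states \cite{Pechukas,Stelmachovic,Hayashi,Buscemi}. Tong {\it et al.} \cite{Tong1} showed that for a qubit two operators always suffice if they may depend on the states. They later obtained $d$ operators for $d$ levels \cite{Tong2}. This number is optimal, since $d$ are needed to take a pure state to $I/d$. Both constructions use eigenvectors, however, and these can be discontinuous even along a smooth evolution. Wu {\it et al.} \cite{Wu} used the map that replaces every input by $\sigma$. Its Kraus operators can be taken as $\sigma^{1/2}|i\rangle\langle j|$, which are continuous, but there are $d^2$ of them. Dive {\it et al.} \cite{Dive} and vom Ende \cite{vomEnde} studied time-dependent Kraus operators for a prescribed curve of channels, exactly for analytic curves and approximately for Lipschitz ones, again with of order $d^2$ operators.

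The question is therefore what continuity costs. Can the $d$ operators be made continuous in time? How many are needed if they must also vary continuously with the initial state, or with the parameters of an experiment? To state the answers, let a \emph{family} be a continuous map $\omega\mapsto(\rho_\omega,\sigma_\omega)$ on a metric space $\Omega$. It has \emph{$m$ parameters} if the covering dimension of $\Omega$ is at most $m$, as for any subset of an $m$-dimensional manifold. A \emph{continuous Kraus representation} of the family consists of continuous functions $M_\mu(\omega)$ that connect $\rho_\omega$ with $\sigma_\omega$.

\medskip\noindent{\bf Theorem 1.} {\it There are $2d-1$ matrices $K_\mu(\rho,\sigma)$, real analytic on the set of all pairs of density matrices, such that $M_\mu=\sigma^{1/2}K_\mu$ connect $\rho$ with $\sigma$. Conversely, if at most $2d-2$ Kraus operators depend continuously on $(\rho,\sigma)$, then for some pure $\rho$ and $\sigma$ the output $\sum_\mu M_\mu\rho M_\mu^\dagger$ is orthogonal to $\sigma$.}

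\medskip\noindent{\bf Theorem 2.} {\it Every family with $m$ parameters has a continuous Kraus representation with
\begin{equation}
N(d,m)=\min\{2d-1,\ d+\lfloor m/2\rfloor\}
\label{N}
\end{equation}
operators. For every $d$ and $m$ there is such a family, with fixed initial state $I/d$, that has none with fewer.}
\medskip

No assumption is made on ranks or degeneracies. The case $m=0$ contains the results of Refs.~\cite{Tong1,Tong2}, and the case $m=1$ adds continuity in time at no cost.

Our constructions use operator scaling, introduced by Gurvits \cite{Gurvits}. Following a question of Georgiou and Pavon \cite{GP}, Friedland \cite{Friedland} proved that a strictly positive channel can be rescaled to connect two given positive definite states. Franks \cite{Franks} characterized approximate triangular scalability to given marginals, and the stability condition below is a strict form of his condition. These results treat one pair of states at a time, while we need a continuous choice over a whole family. Our lower bounds adapt Hopf's argument on bilinear maps \cite{Hopf}, which also underlies the topological complexity of projective spaces \cite{Farber}. Topological obstructions to other quantum tasks were found in Ref.~\cite{Gavorova}.

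Section II treats the qubit, where the main effects can be seen explicitly. Section III proves Theorem 1, and Sec.~IV proves Theorem 2. Section V discusses some consequences.

\section{Continuous Kraus representation for open qubit system}

In this section we show by an example that the known operators are discontinuous. We then construct two continuous operators for any one-parameter family, and show that two do not suffice for two parameters.

Let $\rho_i(0)=I/2$ and let $\rho_i(t)$ have the Bloch vector
\begin{equation}
\mathbf r(t)=e^{-1/t^2}\big(\sin(1/t),\,0,\,\cos(1/t)\big).
\end{equation}
This smooth curve is a form of Rellich's example \cite{Kato}. The first operator of Ref.~\cite{Tong1} is $U_2(t)M_0'(t)U_1^\dagger$, where $U_1$ is constant, $M_0'(t)\to I$ as $t\to0$, and the columns of $U_2(t)$ are eigenvectors of $\rho_i(t)$. It has no limit as $t\to0$, however the eigenvectors are chosen. The same holds for Ref.~\cite{Tong2}.

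To repair this, consider amplitude damping toward an arbitrary unit Bloch vector $\bn$. For $0\leq s\leq1$ let
\begin{align}
N_0&=|\bn\rangle\langle\bn|+s\,|{-\bn}\rangle\langle-\bn|,\nonumber\\
N_1&=\sqrt{1-s^2}\;|\bn\rangle\langle-\bn|.
\label{damp}
\end{align}
The operator $N_0$ and the channel are continuous functions of the point $\bw=(1-s)\bn$ in the closed unit ball, and $\bw=0$ gives the identity. The channel sends a Bloch vector $\bu$ to the vector $\bv$ with
\begin{equation}
\bv_\perp=s\bu_\perp,\qquad 1-\bv\cdot\bn=s^2(1-\bu\cdot\bn),
\label{bloch}
\end{equation}
where $\perp$ denotes the component orthogonal to $\bn$.

\medskip\noindent{\bf Lemma 1.} {\it Unless $\bu$ and $\bv$ are the same unit vector, exactly one $\bw$ solves Eq.~(\ref{bloch}), and it is continuous in $(\bu,\bv)$.}

\medskip\noindent{\it Proof.} The point $\bw=0$ is a solution exactly when $\bu=\bv$. For $s<1$, put $z=\bu\cdot\bn$. Then Eq.~(\ref{bloch}) reads
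\begin{equation}
\bv-s\bu=\lambda\bn,\qquad\lambda=(1-s)[1+s(1-z)]>0 .
\end{equation}

Suppose first that $\bv$ lies on the segment from $0$ to $\bu$. If $\bu=0$, there is no solution with $s<1$. Otherwise $\bn=\pm\bu/|\bu|$. The plus sign requires $1-|\bv|=s^2(1-|\bu|)$, which forces the excluded case. The minus sign gives $s^2=(1+|\bv|)/(1+|\bu|)$, which is below $1$ exactly when $\bv\neq\bu$. So the solution exists and is unique.

If $\bv$ is not on that segment, then $\bn=\bn(s)=(\bv-s\bu)/|\bv-s\bu|$, and the solutions are the zeros in $[0,1)$ of
\begin{equation}
\eta(s)=1-s^2-(\bv-s^2\bu)\cdot\bn(s).
\end{equation}
We have $\eta(0)=1-|\bv|$ and $\eta(1)=-|\bv-\bu|<0$. At a zero in $(0,1)$ we have $z<1$, since $z=1$ would give $\bu=\bv=\bn$. Using $\bn'=-\bu_\perp/\lambda$ and $|\bu_\perp|^2\leq1-z^2$, we find at such a zero
\begin{equation}
\eta'=-2s(1-z)+\frac{s|\bu_\perp|^2}{1+s(1-z)}\leq-s(1-z)^2<0 .
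\end{equation}
Hence there is exactly one zero if $|\bv|<1$. A zero in $(0,1)$ also gives $|\bv|^2\leq1-s^2(1-s^2)(1-z)^2<1$ by Eq.~(\ref{bloch}). Hence $s=0$ is the only zero if $|\bv|=1$.

Finally, $\bw$ takes values in a compact set and has a closed graph, so it is continuous. $\square$
\medskip

We shall also use the following form of Michael's selection theorem. A space is called $n$-connected if it is nonempty and every map into it from a sphere of dimension at most $n$ is null-homotopic.

\medskip\noindent{\bf Lifting theorem.} {\it Let $Z$ be a locally closed subset of a Euclidean space, and $\pi:Z\to B$ a continuous map to a metric space. Suppose that each point of $Z$ has a neighborhood which is the product of an open subset of $B$ and an open ball, with $\pi$ the projection. Suppose also that all fibers of $\pi$ are $(m-1)$-connected. Then every continuous map into $B$ from a metric space of dimension at most $m$ lifts continuously to $Z$.}
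\medskip

This is a special case of Theorem 1.2 of Ref.~\cite{Michael}. Indeed, $Z$ is completely metrizable, the fibers are closed, and the product neighborhoods make them lower semicontinuous and equi-$LC^{m-1}$.

Now take a one-parameter family of Bloch vectors $(\bu_\omega,\bv_\omega)$. For a given pair $(\bu,\bv)$, consider those $W\in SU(2)$ for which the rotated vector $W\cdot\bu$ and $\bv$ are not the same unit vector. They form either $SU(2)$ or $SU(2)$ minus a circle. Both sets are path connected, and the condition is open in $(\bu,\bv,W)$. The lifting theorem therefore gives a continuous choice $W_\omega$. Lemma 1, applied to $(W_\omega\cdot\bu_\omega,\bv_\omega)$, then gives a continuous $\bw_\omega$.

The operator $|\bn\rangle\langle-\bn|$ is defined only up to a phase, and its possible values form a circle bundle over the sphere. By the lifting theorem, the phase can be chosen continuously on the open set where $\bw_\omega\neq0$. Since $N_1\to0$ as $\bw\to0$, the two operators
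\begin{equation}
M_0=N_0W_\omega,\qquad M_1=N_1W_\omega
\label{qubit}
\end{equation}
are continuous on all of $\Omega$ and satisfy Eq.~(\ref{kraus}). The operators of Ref.~\cite{Tong1} correspond to the choice that makes $W\cdot\bu$ antiparallel to $\bv$.

With two parameters the situation changes. Let $\rho=I/2$ and let $\sigma=|\bn\rangle\langle\bn|$ run over the Bloch sphere. Two operators that connect these states have the form $M_\mu=|\bn\rangle\langle w_\mu|$, with $w_0,w_1$ orthonormal. The product of $M_0$ with the adjugate matrix of $M_1$ is then $|\bn\rangle\langle-\bn|$ times a phase. The Bloch vector of its Hermitian part is nonzero and orthogonal to $\bn$. Continuous $M_0,M_1$ would thus give a nowhere vanishing tangent field on the sphere, which does not exist. A third operator is necessary.

\section{Continuous Kraus representation for arbitrary pair of density operators}

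The qubit example suggests that topology forces additional Kraus operators. In this section we show that it forces exactly $d-1$ of them, which is Theorem 1. We begin with the obstruction.

\medskip\noindent{\bf Lemma 2.} {\it Let the pure states $\phi$ and $\psi$ run over projective subspaces $\mathbb{CP}^{n_1}$ and $\mathbb{CP}^{n_2}$, and let $k\leq n_1+n_2$ operators $M_\mu$ depend continuously on them. Then at some point $\langle\psi|M_\mu|\phi\rangle=0$ for all $\mu$.}

\medskip\noindent{\it Proof.} Each amplitude is linear in $|\phi\rangle$ and antilinear in $|\psi\rangle$. It is therefore a section of a line bundle with first Chern class $x-y$ in the cohomology ring $\mathbb Z[x,y]/(x^{n_1+1},y^{n_2+1})$. The sum of $k$ copies of this bundle has Euler class $(x-y)^k$, which is nonzero for $k\leq n_1+n_2$. Every section of a bundle with nonzero Euler class vanishes somewhere \cite{Milnor}. $\square$
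\medskip

Taking $n_1=n_2=d-1$ proves the second half of Theorem 1.

For the first half, associate with a tuple $K=(K_\mu)$ the maps
\begin{equation}
T_K(Y)=\sum_\mu K_\mu YK_\mu^\dagger,\qquad T_K^*(X)=\sum_\mu K_\mu^\dagger XK_\mu .
\end{equation}
Call $K$ \emph{normalized} for $(\rho,\sigma)$ if
\begin{equation}
T_K(\rho)=I,\qquad T_K^*(\sigma)=I.
\label{norm}
\end{equation}
Then $M_\mu=\sigma^{1/2}K_\mu$ satisfy Eq.~(\ref{kraus}). Since $\tr[\sigma T_K(\rho)]=\tr[\rho T_K^*(\sigma)]$, Eq.~(\ref{norm}) is equivalent to the vanishing of
\begin{equation}
\mathcal F=\Big(T_K(\rho)-\frac{\tr\,T_K(\rho)}{d}I,\ \ T_K^*(\sigma)-I\Big),
\label{F}
\end{equation}
which has $2d^2-1$ real components.

We need to know where these equations are nondegenerate. For Hermitian $X,Y$,
\begin{multline}
\delta\big\{\tr[XT_K(\rho)]-\tr[YT_K^*(\sigma)]\big\}\\
=2\,\mathrm{Re}\sum_\mu\tr[\delta K_\mu^\dagger(XK_\mu\rho-\sigma K_\mu Y)].
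\end{multline}
At a normalized $K$, this vanishes for all $\delta K$ if and only if
\begin{equation}
XK_\mu\rho=\sigma K_\mu Y\quad\text{for all }\mu.
\label{cok1}
\end{equation}
It vanishes for all variations of the special form $\delta K_\mu=\alpha^\dagger K_\mu+K_\mu\beta$, with arbitrary matrices $\alpha,\beta$, if and only if
\begin{equation}
X=\sigma T_K(Y),\qquad Y=T_K^*(X)\rho .
\label{cok2}
\end{equation}
Both systems have the \emph{trivial} solutions $(X,Y)=c(\sigma,\rho)$. The first component of $\mathcal F$ is paired with traceless $X$, and the only trivial solution with traceless $X$ is zero. So the derivative of $\mathcal F$ along either class of variations is surjective exactly when the corresponding system has only trivial solutions.

Let $p_1\geq\dots\geq p_d$ be the eigenvalues of $\rho$, with orthonormal eigenvectors $e_i$, and set $p_{d+1}=0$. Let $E_i$ be the span of $e_1,\dots,e_i$. For a subspace $L$, with projector $P_L$, define
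\begin{equation}
\rho_L=\sum_i(p_i-p_{i+1})P_{L\cap E_i},\qquad p(L)=\tr\,\rho_L .
\end{equation}
Then $0\leq\rho_L\leq\rho$, and $\rho_L$ is supported in $L$. If $L$ is invariant under $\rho$, then $\rho_L=\rho P_L$. Define $q_j$, $F_j$, $\sigma_R$ and $q(R)$ from $\sigma$ in the same way.

A \emph{zero block} of a tuple $K$ is a pair of nonzero subspaces $(L,R)$ with $P_RK_\mu P_L=0$ for all $\mu$. Its \emph{weight} is $p(L)+q(R)$. We call $K$ \emph{stable} if every zero block has weight less than $1$. These definitions, and the next lemma, apply also when $\rho$ and $\sigma$ have different sizes.

\medskip\noindent{\bf Lemma 3.} {\it For a normalized $K$ the following are equivalent: (a) $K$ is stable; (b) Eq.~(\ref{cok2}) has only trivial Hermitian solutions; (c) Eq.~(\ref{cok1}) has only trivial Hermitian solutions.}

\medskip\noindent{\it Proof.} Write $T=T_K$. Whenever $P_RK_\mu P_L=0$ for all $\mu$, Eq.~(\ref{norm}) gives
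\begin{equation}
\tr[(\sigma-\sigma_R)\,T(\rho-\rho_L)]=1-p(L)-q(R).
\label{weight}
\end{equation}

(a)$\Rightarrow$(b). Let $(X,Y)$ be a nontrivial solution, and put $X'=T(Y)$ and $Y'=T^*(X)$. Since $X=\sigma X'$ and $Y=Y'\rho$ are Hermitian, $X'$ commutes with $\sigma$ and $Y'$ with $\rho$. Adding $c(\sigma,\rho)$ adds $cI$ to both $X'$ and $Y'$. Choose $c$ so that the least of all the eigenvalues of $X'$ on $\mathrm{supp}\,\sigma$ and of $Y'$ on $\mathrm{supp}\,\rho$ is zero. Then $X,Y\geq0$. Also $Y\neq0$, because $Y=0$ implies $X=0$.

Put $L=\mathrm{supp}\,Y$ and $R=\ker X'$. These subspaces are invariant under $\rho$ and $\sigma$ respectively, and $X'=T(Y)$ gives $P_RK_\mu P_L=0$. The matrix $\rho-\rho_L$ is supported in $\ker Y'$, and $\sigma-\sigma_R$ is supported in $\mathrm{supp}\,X$. Since $Y'=T^*(X)$, the left side of Eq.~(\ref{weight}) vanishes, so $p(L)+q(R)=1$. By the choice of $c$, either $q(R)>0$ or $p(L)<1$, and in both cases $R\neq0$. Thus $K$ is not stable.

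(b)$\Rightarrow$(c). Every solution of Eq.~(\ref{cok1}) solves Eq.~(\ref{cok2}).

(c)$\Rightarrow$(a). Let $(L,R)$ be a zero block of weight at least $1$. The left side of Eq.~(\ref{weight}) is nonnegative, so it vanishes, and $(\sigma-\sigma_R)K_\mu(\rho-\rho_L)=0$. Together with $\sigma_RK_\mu\rho_L=0$, this shows that $(\sigma-\sigma_R,\rho_L)$ solves Eq.~(\ref{cok1}). It therefore equals $c(\sigma,\rho)$, and so $c(1-c)\sigma K_\mu\rho=0$ for all $\mu$. As $\tr[\sigma T(\rho)]=1$, we get $c=0$ or $1$. If $c=1$, then $L\supset\mathrm{supp}\,\rho$ and $T(\rho)$ vanishes on $R$. If $c=0$, then $R\supset\mathrm{supp}\,\sigma$ and $T^*(\sigma)$ vanishes on $L$. Both contradict Eq.~(\ref{norm}). $\square$
\medskip

We can now construct the operators. Start from the $2d-1$ Hankel matrices
\begin{equation}
A_\mu=\sum_{i+j=\mu}|i\rangle\langle j|,\qquad 0\leq i,j\leq d-1,
\end{equation}
where $\mu=0,\dots,2d-2$. They are normalized for $(I/d,I/d)$. For nonzero vectors $x,y$, the numbers $\langle y|A_\mu|x\rangle$ are the coefficients of the product of the nonzero polynomials $\sum_i\bar y_i\zeta^i$ and $\sum_jx_j\zeta^j$. Hence $A$ has no zero block, a fact familiar from completely entangled subspaces \cite{Parthasarathy}. By compactness there are $c,C>0$ with
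\begin{equation}
c\,\tr(Y)\,I\leq T_A(Y),\,T_A^*(Y)\leq C\,\tr(Y)\,I
\label{positive}
\end{equation}
for all $Y\geq0$.

We look for solutions of the form $K_\mu=g^\dagger A_\mu h$, with $d\times d$ matrices $z=(g,h)$ regarded as a real vector. Let $\mathcal G(z;\rho,\sigma)$ consist of $\mathcal F$ and the further component $\tr\,g^\dagger g-\tr\,h^\dagger h$. The zeros of $\mathcal G$, with $\rho,\sigma$ ranging over all density matrices, have two properties.

First, they form a compact set. At a zero, $g$ and $h$ are invertible and
\begin{equation}
gg^\dagger=T_A(h\rho h^\dagger)^{-1},\qquad hh^\dagger=T_A^*(g\sigma g^\dagger)^{-1}.
\end{equation}
By Eq.~(\ref{positive}), their condition numbers are bounded. The relation $\tr[g\sigma g^\dagger T_A(h\rho h^\dagger)]=1$ then bounds $\|g\|\|h\|$, and the last component of $\mathcal G$ bounds each factor.

Second, the Jacobian $J=\partial\mathcal G/\partial z$ is surjective at every zero. The tuple $K$ has no zero block, so Lemma 3(b) shows that the derivative of $\mathcal F$ with respect to $z$ is surjective. The variation $(g,h)\to(\lambda g,h/\lambda)$ leaves $\mathcal F$ fixed and has nonzero derivative in the last component.

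Given $(\rho,\sigma)$, let $\rho_s=(1-s)I/d+s\rho$ and $\sigma_s=(1-s)I/d+s\sigma$. Solve
\begin{equation}
\frac{dz}{ds}=-J^T(JJ^T)^{-1}\,\frac{\partial}{\partial s}\mathcal G(z;\rho_s,\sigma_s),\quad z(0)=(I,I).
\label{ode}
\end{equation}
The value of $\mathcal G$ is constant along the solution, hence zero. The solution thus stays in a compact set near which the right side is real analytic. It therefore exists for $0\leq s\leq1$ and depends analytically on $(\rho,\sigma)$. With $(g,h)=z(1)$, the required operators are
\begin{equation}
M_\mu(\rho,\sigma)=\sigma^{1/2}g^\dagger A_\mu h,\qquad\mu=0,\dots,2d-2.
\label{universal}
\end{equation}

This completes the proof of Theorem 1. The scheme deforms one fixed channel while its input and output move along straight lines from $I/d$ to $\rho$ and $\sigma$. No eigenvector enters Eq.~(\ref{ode}), so degeneracies do not affect it.

\section{Continuous Kraus representation with $m$ parameters}

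A family with few parameters need not meet the whole obstruction of Lemma 2. In this section we prove that each additional operator allows exactly two additional parameters, as stated in Theorem 2.

For the lower bound, put $j=\min\{\lfloor m/2\rfloor,d-1\}$. Let $\rho=I/d$ and let $\sigma=|\psi\rangle\langle\psi|$ run over $\mathbb{CP}^j$, which has real dimension $2j\leq m$. The range of each Kraus operator lies in the ray $\psi$. Hence $\sum_\mu|\langle\psi|M_\mu|\phi\rangle|^2=1$ for every unit vector $\phi$. Lemma 2, with $n_1=d-1$ and $n_2=j$, gives $k\geq d+j=N(d,m)$.

For the upper bound, Theorem 1 and Sec.~II settle $d=2$. For $d\geq3$ we shall show that the stable normalized $k$-tuples for any given $(\rho,\sigma)$ form a $2(k-d)$-connected space, and then apply the lifting theorem. We compare this space with the set $\mathcal S$ of all stable $k$-tuples, by a Kempf--Ness type argument \cite{Kempf}. The connectivity of $\mathcal S$ is then found by counting dimensions, as is done for quiver representations \cite{Wilkin}.

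Fix $(\rho,\sigma)$, and use their ordered eigenbases for the input and output spaces. ``Triangular'' will mean upper triangular with positive diagonal. Such matrices preserve the subspaces $E_i$ or $F_j$. So for triangular $g,h$ the tuple $g^\dagger Ah=(g^\dagger A_\mu h)$ is stable if and only if $A$ is.

\medskip\noindent{\bf Lemma 4.} {\it For every stable $A$ there are triangular $g,h$ such that $g^\dagger Ah$ is normalized. They are unique up to $(g,h)\to(\lambda g,h/\lambda)$ with $\lambda>0$.}

\medskip\noindent{\it Proof.} We first reduce to invertible states. Let $a$ and $b$ be the ranks of $\rho$ and $\sigma$. The leading $b\times a$ blocks of $A$ form a stable tuple for the states restricted to their supports. If $g,h$ normalize $A$, their leading $b\times b$ and $a\times a$ blocks normalize this smaller tuple.

Conversely, suppose that such blocks are given. They determine $h\rho h^\dagger$ and $g\sigma g^\dagger$. The matrices $T_A(h\rho h^\dagger)$ and $T_A^*(g\sigma g^\dagger)$ are positive definite, since a null vector would form, with $E_a$ or $F_b$, a zero block of weight at least $1$. Cholesky factorization of these two matrices extends the given blocks uniquely to triangular $g,h$ that normalize $A$. We may thus assume that $\rho$ and $\sigma$ are positive definite, of sizes $a$ and $b$.

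Now $K$ is normalized if and only if $\Psi=\sigma^{1/2}K\rho^{1/2}$ satisfies
\begin{equation}
\sum_\mu\Psi_\mu\Psi_\mu^\dagger=\sigma,\qquad\sum_\mu\Psi_\mu^\dagger\Psi_\mu=\rho .
\label{balance}
\end{equation}
Absorbing the square roots into $g$ and $h$, we must solve Eq.~(\ref{balance}) for $\Psi=g^\dagger Ah$. Define
\begin{equation}
\chi(g,h)=\sum_ip_i\ln h_{ii}+\sum_jq_j\ln g_{jj}.
\end{equation}
Write $hh^\dagger=\sum_ie^{2\alpha_i}|x_i\rangle\langle x_i|$ and $gg^\dagger=\sum_je^{2\beta_j}|y_j\rangle\langle y_j|$, with orthonormal eigenvectors and nonincreasing $\alpha_i,\beta_j$. The squared Hilbert--Schmidt norm of the tuple is
\begin{equation}
\|g^\dagger Ah\|^2=\sum_{i,j,\mu}e^{2(\alpha_i+\beta_j)}|\langle y_j|A_\mu|x_i\rangle|^2 .
\label{hs}
\end{equation}
The Cauchy--Binet formula for the leading $n\times n$ minor of $(hh^\dagger)^{-1}$ gives
\begin{equation}
(h_{11}\cdots h_{nn})^{-2}=\sum_{|S|=n}D_S\exp\Big(-2\sum_{i\in S}\alpha_i\Big),
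\label{cb}
\end{equation}
where $D_S=|\det(\langle x_i|e_l\rangle)_{i\in S,\,l\leq n}|^2$. These numbers sum to $1$, and $\sum_{S\ni i}D_S=\langle x_i|P_{E_n}|x_i\rangle$. The same formulas hold for $g$.

{\it Existence.} We maximize $\chi$ subject to $\|g^\dagger Ah\|=1$. Take a sequence along which $\chi$ tends to its supremum, and pass to a subsequence along which the two bases converge. Let $L_i$ and $R_j$ be spanned by the first $i$ and $j$ limiting vectors. Below, $C$ denotes constants that work for all late terms of the sequence.

If $(L_i,R_j)$ is not a zero block of $A$, then some limiting matrix element with indices $i'\leq i$, $j'\leq j$ is nonzero. Equation~(\ref{hs}) then gives
\begin{equation}
\alpha_i+\beta_j\leq\alpha_{i'}+\beta_{j'}\leq C .
\label{ab}
\end{equation}
Next let $S_n$ be the set of $i$ at which $\dim(L_i\cap E_n)$ increases. The space $E_n$ has a basis with one vector in $L_i\setminus L_{i-1}$ for each $i\in S_n$, so $D_{S_n}$ has a nonzero limit. Equation~(\ref{cb}) gives $\ln(h_{11}\cdots h_{nn})\leq\sum_{i\in S_n}\alpha_i+C$. Multiplying by $p_n-p_{n+1}$ and summing, we obtain
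\begin{equation}
\sum_ip_i\ln h_{ii}\leq\sum_i[p(L_i)-p(L_{i-1})]\alpha_i+C .
\end{equation}
The sum on the right is $\int_0^1\alpha(t)dt$, where $\alpha(t)=\alpha_i$ for $p(L_{i-1})<t\leq p(L_i)$. Each of these intervals has length at least $p_a$. Define $\beta(t)$ similarly.

Weights take finitely many values. So there is $\epsilon$, with $0<\epsilon<\min\{p_a,q_b\}$, such that all zero blocks of $A$ have weight below $1-\epsilon$. By Eq.~(\ref{ab}), $\alpha(t)+\beta(1-\epsilon-t)\leq C$ for $0<t<1-\epsilon$. It follows that
\begin{equation}
\chi\leq\int_0^1[\alpha(t)+\beta(t)]dt+C\leq\epsilon(\alpha_a+\beta_b)+C .
\end{equation}
Thus $\alpha_a+\beta_b$ is bounded below. The pairs $(L_1,R_b)$ and $(L_a,R_1)$ have weight above $1$, so $\alpha_1+\beta_b$ and $\alpha_a+\beta_1$ are bounded above. After rescaling $(g,h)\to(\lambda g,h/\lambda)$ so that $\alpha_a=0$, all $\alpha_i$ and $\beta_j$ are bounded. Hence the maximum is attained.

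The function $\chi-\ln\|g^\dagger Ah\|$ is invariant under separate rescalings of $g$ and $h$, so it is stationary at this point. Varying $h\to h(I+\delta)$, with $\delta$ upper triangular and real on the diagonal, gives $\mathrm{Re}\,\tr[\delta(\sum_\mu\Psi_\mu^\dagger\Psi_\mu-\rho)]=0$. The Hermitian matrix in parentheses must vanish. Varying $g$ gives the other half of Eq.~(\ref{balance}).

{\it Uniqueness.} Suppose that a stable $\Psi$ and $g^\dagger\Psi h$ both satisfy Eq.~(\ref{balance}). Put $H=\ln hh^\dagger$ and $G=\ln gg^\dagger$. The numbers $w_{ij}=\sum_\mu|\langle y_j|\Psi_\mu|x_i\rangle|^2$ form a probability distribution. Jensen's inequality gives
\begin{equation}
1=\sum_{i,j}w_{ij}e^{2(\alpha_i+\beta_j)}\geq e^{\tr\rho H+\tr\sigma G}\geq e^{2\chi(g,h)} .
\label{jensen}
\end{equation}
The last step uses $\tr(P_{E_n}H)\geq2\ln(h_{11}\cdots h_{nn})$, which is Jensen's inequality applied to Eq.~(\ref{cb}), and its analogue for $g$.

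Exchanging the two tuples changes the sign of $\chi$. So $\chi=0$, and equality holds throughout Eq.~(\ref{jensen}). Hence $\alpha_i+\beta_j=0$ whenever $w_{ij}>0$, that is, $G\Psi_\mu+\Psi_\mu H=0$. This says that $(\sigma^{1/2}G\sigma^{1/2},-\rho^{1/2}H\rho^{1/2})$ solves Eq.~(\ref{cok1}) for $K=\sigma^{-1/2}\Psi\rho^{-1/2}$. By Lemma 3, $G=cI$ and $H=-cI$. Therefore $g=e^{c/2}I$ and $h=e^{-c/2}I$. $\square$

\medskip\noindent{\bf Lemma 5.} {\it If $k\geq d\geq3$, the set $\mathcal S$ is open and $2(k-d)$-connected.}

\medskip\noindent{\it Proof.} The weight is upper semicontinuous. So the pairs $(L,R)$ of weight at least $1$ form a compact set, and $\mathcal S$ is open.

For a subspace $L$ of dimension $l$, let $\mathcal I=\{i_1<\dots<i_l\}$ be the indices at which $\dim(L\cap E_i)$ increases. Then $p(L)=\sum_{i\in\mathcal I}p_i$. The subspaces with given $\mathcal I$ form a Schubert cell of complex dimension $\Delta(\mathcal I)=\sum_\nu(i_\nu-\nu)\leq l(d-l)$. Let $\mathcal J=\{j_1<\dots<j_r\}$ describe $R$ in the same way.

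A given zero block imposes $klr$ linear conditions on the tuple. So the tuples with a zero block of type $(\mathcal I,\mathcal J)$ are the smooth image of a manifold of complex dimension $kd^2-\kappa$, where
\begin{equation}
\kappa=klr-\Delta(\mathcal I)-\Delta(\mathcal J).
\end{equation}
We claim that $\kappa\geq k-d+1$ for every type of weight at least $1$.

Suppose instead that $\kappa\leq k-d$. Then $\Delta(\mathcal I)+\Delta(\mathcal J)\geq k(lr-1)+d\geq dlr$. This is impossible for $l,r\geq2$, where the left side is less than $d(l+r)\leq dlr$. By symmetry, take $l=1$ and $\mathcal I=\{u+1\}$, and put $v=j_1-1$. Since $\Delta(\mathcal J)\leq v+(r-1)(d-r)$, we get
\begin{equation}
u+v\geq d+r(r-1).
\end{equation}
Both $u$ and $v$ are at most $d-1$, so both are at least $1$. Hence
\begin{equation}
uv-r\geq u+v-1-r\geq d-2+(r-1)^2>0 .
\end{equation}
As the eigenvalues are nonincreasing and sum to $1$, the weight is at most
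\begin{equation}
p_{u+1}+\sum_{j=v+1}^{v+r}q_j\leq\frac1{u+1}+\frac r{v+r}<1,
\end{equation}
where the last inequality is equivalent to $uv>r$. This proves the claim.

The complement of $\mathcal S$ is thus a finite union of smooth images of manifolds of real dimension at most $2kd^2-2(k-d)-2$. In particular, $\mathcal S$ is nonempty. Given a map from a sphere of dimension $n\leq2(k-d)$ to $\mathcal S$, extend it over the ball into the vector space of all tuples, and approximate it by a smooth map. The translations that make this ball meet the complement form a finite union of smooth images of manifolds of dimension below $2kd^2$, and so have measure zero. A small translation therefore moves the ball into $\mathcal S$. Since $\mathcal S$ is open, the new boundary map is homotopic in $\mathcal S$ to the original one. $\square$
\medskip

We now finish the proof of Theorem 2. Let $d\geq3$ and $k=d+\lfloor m/2\rfloor$. Let $Z$ be the set of triples $(\rho,\sigma,K)$ with $K$ a stable normalized $k$-tuple. By Lemma 3, $Z$ is the part of the zero set of $\mathcal F$ where $\partial\mathcal F/\partial K$ is surjective. It is therefore locally closed. The implicit function theorem gives the product neighborhoods required in the lifting theorem, for the projection onto $(\rho,\sigma)$. It also shows that each fiber $Z_{\rho\sigma}$ is a manifold of dimension $2kd^2-(2d^2-1)$.

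The triangular pairs $(g,h)$ with $g_{11}=1$ form a space $\Gamma\cong\mathbb R^{2d^2-1}$. By Lemma 4, the map
\begin{equation}
Z_{\rho\sigma}\times\Gamma\to\mathcal S,\qquad(K,g,h)\mapsto g^\dagger Kh
\end{equation}
is a continuous bijection between manifolds of the same dimension. By invariance of domain it is a homeomorphism. Lemma 5 now shows that $Z_{\rho\sigma}$ is $2(k-d)$-connected, and $2(k-d)\geq m-1$.

The lifting theorem gives a continuous $K(\omega)$, and $M_\mu=\sigma_\omega^{1/2}K_\mu(\omega)$ is a continuous Kraus representation with $d+\lfloor m/2\rfloor$ operators. When this number exceeds $2d-1$, we use Eq.~(\ref{universal}) instead. Theorem 2 is proved. Eigenvectors were used only to study one fiber at a time, which is why their discontinuities do no harm.

\section{Discussions}

We have determined how many Kraus operators a continuous description of an open system requires. For the reduced dynamics (\ref{reduced}), with any initial correlations and any continuous $U_{ie}(t)$, there are $d$ operators continuous in $t$. Equation~(\ref{universal}) gives $2d-1$ operators that are jointly continuous in $t$, $U_{ie}$ and $\rho_{ie}(0)$. The latter number cannot be lowered, because the swap applied to $\rho\otimes\sigma$ produces every pair of states. For a qubit the two numbers are $2$ and $3$.

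Like those of Refs.~\cite{Tong1,Tong2}, our operators need not give the identity channel at $t=0$. One more operator achieves this. For small $t$, let $P(t)$ be the spectral projector of $\rho_i(t)$ for its $a$ largest eigenvalues, where $a$ is the rank of $\rho_i(0)$. Choose a continuous unitary $W(t)$ with $W(0)=I$ and $WP(0)W^\dagger=P(t)$ for small $t$. Since $\rho_i\geq P\rho_iP$, there is a continuous $\epsilon(t)$, with $\epsilon(0)=0$ and $0<\epsilon\leq1$ for $t>0$, such that $\rho_i(t)\geq(1-\epsilon)W\rho_i(0)W^\dagger$. We take $\epsilon=1$ once $t$ is no longer small. For $t>0$, Theorem 2 gives $d$ continuous operators $M_\mu$ that connect $\rho_i(0)$ with $[\rho_i(t)-(1-\epsilon)W\rho_i(0)W^\dagger]/\epsilon$. Then $\sqrt{1-\epsilon}\,W$ and $\sqrt\epsilon\,M_\mu$ connect $\rho_i(0)$ with $\rho_i(t)$, are continuous, and start from $(I,0,\dots,0)$.

Kraus operators are not unique, so one may ask whether $d$ of them suffice when only the channel is required to be continuous in $(\rho,\sigma)$. They do not. Suppose that such a channel always has Kraus rank at most $d$. For pure $\sigma=|\psi\rangle\langle\psi|$ and invertible $\rho$ it must be the replacement channel $Y\mapsto\tr(Y)\sigma$, of rank $d$. By continuity this remains true for pure $\rho$. Fix a pure $\rho$, and let $\sigma$ run over the contractible set of states $(1-s)|\psi\rangle\langle\psi|+sI/d$. The Kraus rank is exactly $d$ throughout, since for $s>0$ the output has full rank. The ranges of the Choi matrices then form a vector bundle, which is trivial. Applying the square root of the Choi matrix to a continuous orthonormal frame yields $d$ continuous Kraus operators. At $s=0$ they connect $I/d$ with every pure state, contrary to the lower bound of Sec.~IV.

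For a qubit, the least Kraus rank of a continuous choice of channels is therefore also $3$. For $d\geq3$ our results place it between $d+1$ and $2d-1$, and we have not determined its exact value.

\end{document}
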